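\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\af}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\An}{\mathcal A}
\newcommand{\Zq}{\mathcal Z}
\newcommand{\Res}{\mathcal R_\lambda}
\newcommand{\cf}{\mathbf c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Rellich-type asymptotics in arbitrary rank]
{Rellich-type asymptotics on symmetric spaces of arbitrary rank
and on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of $\Delta_Xf+(\la^2+|\rho|^2)f=0$ outside a ball in a
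Riemannian symmetric space of noncompact type, of any rank, or in a
Damek--Ricci space. For every $\la\in\CC$ and $1\le p\le2$, we show that the
smallest upper exponential growth rate of the $L^p$ norm of a nonzero solution
on geodesic annuli is $(2/p-1)|\rho|-|\Im\la|$. We also prove lower bounds valid
on every large annulus, and find all pairs $(p,\la)$, $1\le p\le\infty$, that
admit a nonzero $L^p$ solution. This extends theorems proved by Ganguly in rank
one for $\la\notin i\mathbb Z$, and answers two questions from that work. The
classification depends on the rank: for $p<2$, uniqueness on the boundary of the
$L^p$ spectrum holds in rank one and fails in every higher rank.
\end{abstract}

\maketitle

\section{Introduction and main results}

A nonzero solution of the Helmholtz equation cannot be too small at infinity.
Rellich \cite{Rel} proved in 1943 that if $\la>0$ and $f\ne0$ solves
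$\Delta f+\la^2f=0$ outside a ball in $\R^n$, then
$\int_{R<|x|<2R}|f|^2\,dx\ge CR$ for all large $R$. No boundary condition is
needed, which makes the estimate a basic tool for excluding embedded
eigenvalues. Littman \cite{L} and H\"ormander \cite{Ho1} extended it to
operators with constant coefficients. Banerjee and Garofalo \cite{BG} deduced
from it that there are no nonzero $L^p$ solutions for $p\le 2n/(n-1)$.

Let $X$ be a Riemannian symmetric space of noncompact type or a Damek--Ricci
space, with base point $o$, and write $|x|=d(o,x)$. The bottom of the $L^2$
spectrum of $-\Delta_X$ is $|\rho|^2$; see Section~\ref{sec:prelim} for
unexplained notation. Fix $R_0>0$ and consider
\begin{equation}\label{helm}
\Delta_Xf+(\la^2+|\rho|^2)f=0\qquad\text{in }\Omega:=\{x\in X:|x|>R_0\}.
\end{equation}
Throughout, we put
\[
\tau=|\Im\la|,\qquad \gamma_p=\frac2p-1,\qquad \sigma=\gamma_p|\rho|-\tau .
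\]
For $1\le p\le2$, the number $\la^2+|\rho|^2$ belongs to the $L^p$ spectrum of
$-\Delta_X$ exactly when $\sigma\ge0$; see \cite{Tay,ADY}. Our starting point is
the following result.

\begin{thm}[Ganguly {\cite[Theorems 1.3 and 1.5]{G}}]\label{thm:G}
Let $X$ be a symmetric space of rank one, let $\la\notin i\mathbb Z$, and let
$f\ne0$ solve \eqref{helm}. For large $R$, the integral
$\int_{R<|x|<2R}|f|^p\,dx$ is at least $CR$ if $p=2$ and $\tau=0$. If $1\le p<2$
and $\tau>0$, it is at least $Ce^{p\sigma R}$ when $\sigma\ne0$, and at least
$CR$ when $\sigma=0$. Moreover, $f\notin L^p(\Omega)$ if $1\le p\le2$ and
$\sigma\ge0$.
\end{thm}

The proof separates variables and solves a hypergeometric equation, so it
requires the isotropy group to be transitive on spheres. The parameters
$\la\in i\mathbb Z$ and the Damek--Ricci spaces are left open in
\cite[Section 4]{G}. We settle both, and we also treat higher rank, where part
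of Theorem~\ref{thm:G} turns out to be false. Set
\[
\An(r_1,r_2)=\{r_1<|x|<r_2\},\qquad M_p(f,R)=\|f\|_{L^p(\An(R,R+1))}.
\]
On a symmetric space, let
$\rho_0=\min\{\ip{\rho}{H}:H\in\overline{\af^+},\ |H|=1\}$, which is positive.

\begin{thm}\label{thm:main}
Let $X$ be a symmetric space of noncompact type and rank at least two. Let
$\la\in\CC$ and $1\le p\le2$, and let $0\ne f\in C^2(\Omega)$ solve
\eqref{helm}.
\begin{enumerate}[(1)]
\item One has
$\displaystyle\limsup_{R\to\infty}R^{-1}\log M_p(f,R)\ge\sigma$.
\item There are $C,D>0$ such that, for all large $R$,
\[
M_p(f,R)\ge CR^{-D}e^{\min\{\sigma,\ \gamma_p\rho_0+\tau\}R}.
\]
\item If $\la\in\R\setminus\{0\}$, then $\int_{R<|x|<2R}|f|^2\,dx\ge CR$ for
all large $R$.
\end{enumerate}
For every $\la$ and $p$, equality holds in {\rm(1)} for some $f$. If $\tau>0$
and $p<2$, then for every $D>0$ there is a nonzero solution with
\begin{equation}\label{small}
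M_p(f,R)=O(R^{-D}e^{\sigma R}).
\end{equation}
\end{thm}

\begin{rem}
The exponent in (2) equals the optimal value $\sigma$ whenever
$\tau\ge\gamma_p(|\rho|-\rho_0)/2$. In the remaining range the upper limit in (1)
cannot in general be replaced by a lower limit; see Remark~\ref{rem:liminf}. By
\eqref{small}, the factor $R^{-D}$ in (2) is necessary and $D$ must depend on
$f$. In particular, the linear lower bound of Theorem~\ref{thm:G} for $p<2$ and
$\sigma=0$ fails in higher rank.
\end{rem}

Damek--Ricci spaces include all rank one symmetric spaces, up to a rescaling of
the metric. On them there is no polynomial loss, and all $p$ can be treated.

\begin{thm}\label{thm:DR}
Let $X$ be a Damek--Ricci space or a symmetric space of noncompact type and rank
one. Let $\la\in\CC$ and $1\le p\le\infty$, and let $0\ne f\in C^2(\Omega)$
solve \eqref{helm}. Then, as $R\to\infty$, either
\[
M_p(f,R)\asymp e^{(\gamma_p|\rho|-\tau)R}\qquad\text{or}\qquad
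M_p(f,R)\gtrsim e^{(\gamma_p|\rho|+\tau)R}.
\]
In particular $M_p(f,R)\gtrsim e^{\sigma R}$. The first alternative occurs for
every $\la$.
\end{thm}

This contains Theorem~\ref{thm:G}. In rank one and for $\la\notin i\mathbb Z$,
the bound on unit annuli can also be obtained by the method of
\cite[Proposition 3.1]{G}. The two theorems above lead to a complete solution of
the uniqueness problem in $L^p$, $p\ge1$.

\begin{thm}\label{thm:uniq}
Let $\la\in\CC$ and $1\le p\le\infty$.
\begin{enumerate}[(1)]
\item For $X$ as in Theorem~\ref{thm:DR}, equation \eqref{helm} has a nonzero
solution in $L^p(\Omega)$ if and only if $\tau>\gamma_p|\rho|$.
\item For $X$ as in Theorem~\ref{thm:main}, it has one if and only if
\[
p<2\text{ and }\tau\ge\gamma_p|\rho|,\quad\text{or}\quad
p=2\text{ and }\la\notin\R\setminus\{0\},\quad\text{or}\quad p>2.
\]
\item In both settings, if $1<p<2$, it has a nonzero solution in
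$L^{p,\infty}(\Omega)$ if and only if $\tau\ge\gamma_p|\rho|$.
\end{enumerate}
\end{thm}

We now compare these results with other work. In arbitrary rank, the closest is
that of Kaizuka \cite{K1,K2}, who proved resolvent estimates and developed
scattering theory in Agmon--H\"ormander spaces. Part (3) of
Theorem~\ref{thm:main} belongs to that $L^2$ theory at real $\la\ne0$. We claim
no novelty for it, and include a short proof because Theorem~\ref{thm:uniq}
needs it. Ballmann, Mukherjee and Polymerakis \cite{BMP} treat the $L^2$
spectrum of asymptotically harmonic Hadamard manifolds. Vasy and Wunsch
\cite{VW} exclude superexponential decay in pinched negative curvature. Ito
\cite{I} recently proved an $L^2$ alternative, similar in shape to
Theorem~\ref{thm:DR}, for Schr\"odinger operators on $\R^n$ with complex
eigenvalues.

Several of our tools are borrowed. Division by the symbol in a Paley--Wiener
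space is the Euclidean method of \cite{L,Ho1}. Bounding the resolvent by finite
propagation speed follows \cite{CGT}. The asymptotics in
Proposition~\ref{prop:out} are in the spirit of the Green function estimates of
Anker and Ji \cite{AJ}. The kernels in Proposition~\ref{prop:rate} are
multitemporal waves in the sense of Semenov-Tian-Shansky \cite{STS}. The last
step in the proof of Theorem~\ref{thm:DR} is a simple case of unique
continuation from infinity; compare \cite{Maz}. The main new step is
Proposition~\ref{prop:rate}. It turns an $L^p$ bound on $X$ into decay of a
Euclidean solution along the two directions $\pm\rho$, and shows that such decay
is impossible.

Section~\ref{sec:prelim} lists the known facts that we use.
Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:end} states
what remains open.

\subsection*{Notations}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if
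$A\lesssim B\lesssim A$. The positive constants $C,c,D$ may change from line to
line. They may depend on $X,\la,p$ and on the fixed functions under discussion,
but never on $R$. The exponent conjugate to $p$ is $p'$.

\section{Symmetric spaces of noncompact type and Damek--Ricci spaces}
\label{sec:prelim}

The facts in the first three subsections can be found in \cite[Ch.~IV]{H1},
\cite[Ch.~III]{H2} and \cite{GV}.

\subsection{Structure theory and spherical functions}
Let $X=G/K$, with $G$ connected semisimple with finite center, and let
$\mathcal H:G=KAN\to\af$ be the Iwasawa projection. The rank is $\ell=\dim\af$.
We identify $\af$ with its dual by the metric, and extend $\ip{\cdot}{\cdot}$
bilinearly to $\af_\CC$. Let $\Sigma\supset\Sigma^+\supset\Sigma_0^+$ be the
sets of roots, positive roots and indivisible positive roots, with
multiplicities $m_\alpha$. Let $\af^+$ be the positive chamber, $W$ the Weyl
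group and $w_0$ its longest element. Put
\[
\rho=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad
\omega=\rho/|\rho|,\qquad d=|\Sigma_0^+|\ge\ell .
\]
Then $\omega\in\af^+$ and $w_0\omega=-\omega$. We use the coordinates
\[
H=t\omega+y,\qquad \xi=\zeta\omega+\eta\qquad(y,\eta\in\omega^\perp\subset\af).
\]
We abbreviate $\exp H\cdot o$ to $e^H$, so that $|e^H|=|H|$. For $K$-invariant
$u$,
\begin{equation}\label{polar}
\int_Xu\,dx=c\int_{\af^+}u(e^H)\prod_{\alpha\in\Sigma^+}
\sinh^{m_\alpha}\ip{\alpha}{H}\,dH .
\end{equation}
The density is $O(e^{2|\rho|t})$, and is $\asymp e^{2|\rho|t}$ at distance at
least $1$ from the walls.

The Poisson transform and the spherical functions are
\[
\mathcal P_\xi F(x)=\int_Ke^{-\ip{i\xi+\rho}{\mathcal H(x^{-1}k)}}F(kM)\,dk,
\qquad \varphi_\xi=\mathcal P_\xi1,
\]
where $M$ is the centralizer of $A$ in $K$. They are eigenfunctions of
$\Delta_X$ with eigenvalue $-\ip{\xi}{\xi}-|\rho|^2$, and
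$\varphi_{w\xi}=\varphi_\xi$ for $w\in W$. For $\xi\in\af$, $a\ge0$ and
$H\in\overline{\af^+}$, Kostant's convexity theorem gives
\begin{equation}\label{phi}
|\nabla_\xi^j\varphi_\xi(e^H)|\lesssim|H|^j\varphi_0(e^H),\qquad
|\varphi_{\xi+ia\omega}(e^H)|\le e^{at}\varphi_0(e^H).
\end{equation}
Harish-Chandra's estimate reads
\begin{equation}\label{phi0}
\varphi_0(e^H)\lesssim(1+|H|)^de^{-|\rho|t}.
\end{equation}
Since $\rho_0|H|\le|\rho|t\le|\rho||H|$ on $\af^+$, it follows that for
$1\le p\le2$ and $R\ge1$,
\begin{equation}\label{phinorm}
M_p(\varphi_0,R)\lesssim R^De^{\gamma_p|\rho|R},\qquad
M_{p'}(\varphi_0,R)\lesssim R^De^{-\gamma_p\rho_0R}.
\end{equation}

\subsection{The Harish-Chandra expansion}
With $z_\alpha=\ip{i\xi}{\alpha}/|\alpha|^2$, the Gindikin--Karpelevich formula
is
\begin{equation}\label{GK}
\cf(\xi)^{-1}=c\prod_{\alpha\in\Sigma_0^+}
\frac{2^{z_\alpha}\,
\Gamma\big(\frac12(\frac{m_\alpha}2+1+z_\alpha)\big)\,
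\Gamma\big(\frac12(\frac{m_\alpha}2+m_{2\alpha}+z_\alpha)\big)}
{\Gamma(z_\alpha)} .
\end{equation}
The function $\cf(-\xi)^{-1}$ is holomorphic near $\af+i\overline{\af^+}$ and
polynomially bounded on it, and has no zeros in $\af+i\af^+$. The Plancherel
density $\nu(\xi)=\cf(\xi)^{-1}\cf(-\xi)^{-1}$ is even and $W$-invariant. On
$\af$ we have
\begin{equation}\label{nu}
\nu=\varpi^2\nu_1,\qquad \varpi(\xi)=\prod_{\alpha\in\Sigma_0^+}\ip{\alpha}{\xi},
\end{equation}
where $\nu_1$ is smooth and positive, and $\nu_1^{\pm1}$ are polynomially
bounded.

For regular $\xi\in\af$ and $H\in\af^+$,
\begin{equation}\label{HC}
\varphi_\xi(e^H)=\sum_{w\in W}\cf(w\xi)e^{\ip{iw\xi-\rho}{H}}\Psi(w\xi,H),
\quad \Psi(\xi,H)=\sum_\mu\Gamma_\mu(\xi)e^{-\ip{\mu}{H}}.
\end{equation}
Here $\mu$ runs over the nonnegative integer combinations of simple roots, and
$\Gamma_0=1$. The $\Gamma_\mu$ are rational, without poles on
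$\af+i\overline{\af^+}$. By Gangolli's estimate, for each $H_0\in\af^+$ they
satisfy $|\Gamma_\mu(\xi)|\le C_{H_0}e^{\ip{\mu}{H_0}}$ on that set. Hence, for
a small $\epsilon_0>0$,
\begin{equation}\label{Psi}
\Psi(\xi,t\omega+y)=1+O(e^{-ct})\qquad
(t\ge1,\ |y|\le\epsilon_0t,\ \xi\in\af+i\overline{\af^+}),
\end{equation}
uniformly in $y$ and $\xi$.

\subsection{Fourier analysis}
An entire function $m$ on $\af_\CC$ is \emph{Paley--Wiener of type $r$} if
$|m(\xi)|\le C_j(1+|\xi|)^{-j}e^{r|\Im\xi|}$ for all $j$. Let $\mathcal D^K$ be
the space of $K$-invariant functions in $C_c^\infty(X)$. The spherical transform
$\widehat g(\xi)=\int_Xg\varphi_{-\xi}\,dx$ maps the elements of $\mathcal D^K$
supported in $\{|x|\le r\}$ bijectively onto the $W$-invariant Paley--Wiener
functions of type $r$. With a constant $c_0>0$,
\[
g=c_0\int_\af\widehat g(\xi)\varphi_\xi\,\nu(\xi)\,d\xi,\qquad
\|g\|_2^2=c_0\int_\af|\widehat g|^2\nu\,d\xi .
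\]

For $g\in C_c^\infty(X)$ put
$\widetilde g(\xi,kM)=\int_Xg(x)e^{\ip{i\xi-\rho}{\mathcal H(x^{-1}k)}}dx$.
Helgason's Paley--Wiener theorem states that $g\mapsto\widetilde g$ is a
bijection onto the smooth functions $m$ on $\af_\CC\times K/M$ that are
Paley--Wiener in $\xi$, uniformly in $kM$, and for which
$\mathcal P_\xi(m(\xi,\cdot))$ is $W$-invariant in $\xi$. For $x\in G$, define
$g^x(x')=\int_Kg(xk\cdot x')\,dk$. Then
\begin{equation}\label{avg}
\widehat{g^x}(\xi)=(g*\varphi_\xi)(x)
=\mathcal P_\xi\big(\widetilde g(\xi,\cdot)\big)(x).
\end{equation}

We call a subset of $\af_\CC$ \emph{exceptional} if it is contained in countably
many hyperplanes $\ip{\alpha}{\xi}=\mathrm{const}$, $\alpha\in\Sigma$. The zeros
and poles of $\nu$ form an exceptional set. So do the $\xi$ for which
$\mathcal P_\xi$ is not injective, by Helgason's criterion for simple
parameters.

\subsection{Damek--Ricci spaces}\label{sec:DRprelim}
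We refer to \cite{DR,ADY}. Let $N$ be an $H$-type group with Lie algebra
$\mathfrak v\oplus\mathfrak z$, and let $m=\dim\mathfrak v$ and
$m'=\dim\mathfrak z$. We allow $m'=0$, which gives the real hyperbolic spaces.
The group $X=N\rtimes\R_+$ has points $(n,a)$ with $n=(V,Z)$, and $a$ acts by
$(V,Z)\mapsto(a^{1/2}V,aZ)$. Put $2|\rho|=m/2+m'$. For the standard
left-invariant metric, $dx=a^{-2|\rho|-1}dn\,da$ and
\begin{equation}\label{DRlap}
\Delta_X+|\rho|^2=(a\partial_a-|\rho|)^2+a\mathcal L+a^2\Delta_Z .
\end{equation}
Here $\mathcal L$ is the sub-Laplacian of $N$ and $\Delta_Z$ is the Laplacian in
the central variable. Both are essentially self-adjoint on
$C_c^\infty(N)\subset L^2(N)$, and their spectral projections commute. If
$n'^{-1}n=(V,Z)$, then
\begin{equation}\label{DRdist}
4\cosh^2\frac{d((n,a),(n',a'))}2=\frac{(a+a'+|V|^2/4)^2+|Z|^2}{aa'} .
\end{equation}
Spheres have area $J(r)=c\sinh^{m+m'}(r/2)\cosh^{m'}(r/2)$, and on functions of
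$r=|x|$ the Laplacian is $\partial_r^2+(J'/J)\partial_r$. The radial solution
$\varphi_\la$ of the Helmholtz equation on $X$ with $\varphi_\la(o)=1$ is real
for real $\la$. For large $r$ it satisfies
$\varphi_0\asymp re^{-|\rho|r}$, and
$|\varphi_\la|\asymp e^{(\tau-|\rho|)r}$ if $\tau>0$.

\section{Proofs of main results}\label{sec:proofs}

Replacing $\la$ by $-\la$ if necessary, we assume $\Im\la=\tau\ge0$. Write
\[
P=\Delta_X+\la^2+|\rho|^2 .
\]
Solutions of \eqref{helm} are real analytic and $\Omega$ is connected, so a
nonzero solution vanishes on no open set. Given a solution $f$, we multiply it
by a smooth function of $|x|$ that vanishes near $X\setminus\Omega$ and equals
$1$ near infinity. This produces
\begin{equation}\label{ug}
u\in C^\infty(X),\qquad u=f\text{ near infinity},\qquad g:=Pu\in C_c^\infty(X).
\end{equation}
Since $X$ is homogeneous, interior elliptic estimates are uniform:
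\begin{equation}\label{interior}
|\nabla^jv(x)|\le C_j\int_{B(x,1)}|v|\qquad\text{if }Pv=0\text{ in }B(x,1).
\end{equation}
Our first lemma applies to both classes of spaces.

\begin{lem}\label{lem:flux}
Let $u,v\in C^\infty(X)$ be such that $Pu$ and $Pv$ have compact support and
$I:=\int_X(vPu-uPv)\,dx\ne0$. For $1\le p\le\infty$, large $r_1$ and
$r_2\ge r_1+\frac12$,
\[
\|u\|_{L^p(\An(r_1,r_2))}\,\|v\|_{L^{p'}(\An(r_1-1,r_2+1))}\gtrsim r_2-r_1 .
\]
\end{lem}

\begin{proof}
The Laplacian of $|x|$ is bounded on $\{|x|\ge1\}$. So there is a cutoff $\chi$,
equal to $1$ for $|x|\le r_1$ and to $0$ for $|x|\ge r_2$, with
$|\nabla\chi|+|\Delta_X\chi|\lesssim(r_2-r_1)^{-1}$. Integration by parts gives
\[
I=\int_X\chi\,(vPu-uPv)\,dx=\int_Xu\,(2\nabla\chi\cdot\nabla v+v\Delta_X\chi)\,dx .
\]
Apply H\"older's inequality, and bound $\nabla v$ by \eqref{interior}.
\end{proof}

\subsection{Reduction to $K$-invariant solutions}
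Until Section~\ref{sec:DRproof}, $X$ is a symmetric space of rank $\ell\ge2$.
Let
\[
\Zq=\{\xi\in\af_\CC:\ip{\xi}{\xi}=\la^2\}.
\]
For small $\eta\in\omega^\perp$, let $\zeta(\eta)$ be the square root of
$\la^2-|\eta|^2$ closest to $\la$ if $\la\ne0$, and let $\zeta(\eta)=i|\eta|$ if
$\la=0$. Then $\xi(\eta):=\zeta(\eta)\omega+\eta$ lies in $\Zq$.

\begin{lem}\label{lem:Z}
\begin{enumerate}[(i)]
\item Suppose that an entire function vanishes at all points $\xi(\eta)$, with
$\eta\ne0$ small, that lie outside some exceptional set. Then it vanishes on
$\Zq$.
\item If a Paley--Wiener function vanishes on $\Zq$, then its quotient by
$\la^2-\ip{\xi}{\xi}$ is Paley--Wiener of the same type. Smooth dependence on a
parameter and uniformity of the bounds are preserved.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\alpha\in\Sigma$ we have $\ip{\alpha}{\omega}\ne0$. Hence the function
$\ip{\alpha}{\xi(\eta)}$, which is real analytic for $\eta\ne0$, is constant on
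no open set. The excluded $\eta$ therefore form a null set, and by continuity
the given function vanishes at $\xi(\eta)$ for all small $\eta\ne0$. Near such
an $\eta$, the map $\eta\mapsto\xi(\eta)$ extends to a holomorphic chart of
$\Zq$. The quadric $\Zq$ is irreducible unless $\ell=2$ and $\la=0$. In that
case it consists of two lines, and the charts meet both. The identity theorem
now gives (i).

(ii) The polynomial $\la^2-\ip{\xi}{\xi}$ has no repeated factor, since
$\ell\ge2$. So the quotient is entire. The bounds follow from the division lemma
for polynomials \cite[Section 7.3]{Ho2}, and the smoothness from Cauchy's
formula in the variable $\zeta$.
\end{proof}

\begin{prop}\label{prop:radial}
If $f\ne0$ solves \eqref{helm}, there is $x\in G$ with $|x\cdot o|<\frac14$ such
that $f^x$ is a nonzero $K$-invariant solution outside the ball of radius
$R_0+\frac14$. Moreover,
\begin{equation}\label{compare}
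\|f^x\|_{L^p(\An(r_1+1/4,\,r_2-1/4))}\le\|f\|_{L^p(\An(r_1,r_2))}.
\end{equation}
\end{prop}

\begin{proof}
Each $f^x$ is a $K$-invariant solution, and \eqref{compare} follows from
Minkowski's inequality. Suppose that all these $f^x$ vanish, and take $u,g$ as
in \eqref{ug}. For $|x\cdot o|<\frac14$, the function $u^x$ has compact support.
Hence $\widehat{g^x}=(\la^2-\ip{\xi}{\xi})\widehat{u^x}$ vanishes on $\Zq$. By
\eqref{avg} and analyticity, $\mathcal P_\xi(\widetilde g(\xi,\cdot))=0$ on $X$
for all $\xi\in\Zq$. Thus $\widetilde g(\xi,\cdot)=0$ for $\xi\in\Zq$ outside an
exceptional set, and then for all $\xi\in\Zq$ by Lemma~\ref{lem:Z}(i).

Division by a $W$-invariant polynomial preserves the symmetry condition in
Helgason's theorem. So Lemma~\ref{lem:Z}(ii) gives $g=Pu_0$ with
$u_0\in C_c^\infty(X)$. The function $h=u-u_0$ satisfies $Ph=0$ on $X$. For
$|x\cdot o|<\frac14$, the function $h^x$ is analytic and compactly supported, so
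$h(x\cdot o)=h^x(o)=0$. Hence $h=0$, and $f$ vanishes near infinity. This is a
contradiction.
\end{proof}

\subsection{Outgoing solutions}
For $g\in\mathcal D^K$, define
\begin{equation}\label{res}
\Res g(x)=c_0\int_\af\frac{\widehat g(\xi)\varphi_\xi(x)}{\la^2-|\xi|^2}\,
\nu(\xi)\,d\xi .
\end{equation}
For $\la=0$ the integral converges by \eqref{nu}. For real $\la\ne0$, the
denominator is understood as $\la^2-|\xi|^2+i0$. The function $\Res g$ is smooth
and $K$-invariant, and
\[
P\Res g=g,\qquad \int_X\psi\,\Res g=\int_Xg\,\Res\psi\quad(\psi\in\mathcal D^K).
\]
By Lemma~\ref{lem:Z}(ii) and the Paley--Wiener theorem,
\begin{equation}\label{cpt}
\Res g\text{ has compact support}\iff\widehat g=0\text{ on }\Zq .
\end{equation}

\begin{lem}\label{lem:res}
We have $|\Res g(x)|\lesssim(1+|x|)e^{-\tau|x|}\varphi_0(x)$. If
$\la\in\R\setminus\{0\}$, then also
$\|\Res g\|_{L^2(B(o,R))}\lesssim R^{1/2}$ for $R\ge1$.
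\end{lem}

\begin{proof}
Let $g$ be supported in $\{|x|\le r\}$. If $\tau>0$, then
$\Res g=(i\la)^{-1}\int_0^\infty e^{i\la s}g_s\,ds$, where
$\widehat{g_s}(\xi)=\widehat g(\xi)\cos(s|\xi|)$ for $\xi\in\af$. By the
Paley--Wiener theorem $g_s$ is supported in $\{|x|\le r+s\}$, and by \eqref{phi}
we have $|g_s|\lesssim\varphi_0$ uniformly in $s$. This gives the pointwise
bound. For $\la=0$ it is immediate from \eqref{phi} and \eqref{res}.

Let $\la\in\R\setminus\{0\}$. Split \eqref{res} with a smooth cutoff in $|\xi|$
that equals $1$ near $|\la|$ and has compact support in $(0,\infty)$. The part
away from the sphere $|\xi|=|\la|$ is $O(\varphi_0)$ and lies in $L^2(X)$. For
the other part we use polar coordinates and the inequality
\begin{equation}\label{hilb}
\Big|\int_\R\frac{b(s)\,ds}{|\la|-s+i0}\Big|\lesssim\|b\|_2^{1/2}\|b'\|_2^{1/2},
\end{equation}
which holds because $(s+i0)^{-1}$ has a bounded Fourier transform. Together with
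\eqref{phi}, this gives the pointwise bound.

For the $L^2$ bound, pair this part with $\psi\in\mathcal D^K$ supported in
$B(o,R)$, with $\|\psi\|_2=1$. The function
$F(\xi)=\varpi(\xi)\widehat g(\xi)\widehat\psi(-\xi)$ satisfies
$\|F\|_{L^2(\af)}\lesssim1$, by \eqref{nu} and the Plancherel formula. It has
type $R+r$, so $\|\nabla F\|_{L^2(\af)}\lesssim R$ by Bernstein's inequality.
The pairing is the integral in \eqref{hilb}, where $b(s)$ is a fixed cutoff
times $\int_{|\xi|=s}F\varpi\nu_1$. Thus $\|b\|_2\lesssim1$ and
$\|b'\|_2\lesssim R$, and the pairing is $O(R^{1/2})$.
\end{proof}

\begin{prop}\label{prop:out}
Let $\tau>0$, $g\in\mathcal D^K$ and $u=\Res g$.
\begin{enumerate}[(i)]
\item If $\widehat g\not\equiv0$ on $\Zq$, there is $D$ such that
$\|u\|_{L^p(\An(R,R+1/2))}\gtrsim R^{-D}e^{\sigma R}$ for all large $R$.
\item If $\widehat g$ vanishes to order $j$ at $\la\omega$, then
$|u(e^{t\omega+y})|\lesssim t^{-j/2}e^{-(|\rho|+\tau)t}$ for large $t$ and
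$|y|\le\epsilon_0t$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $\zeta(\eta)$ to all of $\omega^\perp$ as the square root of
$\la^2-|\eta|^2$ with positive imaginary part. This imaginary part increases
strictly with $|\eta|$. Also
$\zeta(\eta)=\la-|\eta|^2/(2\la)+O(|\eta|^4)$ and $\Im(-1/\la)>0$. Hence
\begin{equation}\label{phase}
\Im\zeta(\eta)-\tau\gtrsim\min\{|\eta|^2,1\}.
\end{equation}
Let $H=t\omega+y$, with $t$ large and $|y|\le\epsilon_0t$. By \eqref{HC} and
$W$-invariance,
\[
e^{|\rho|t}u(e^H)=c_0|W|\int_{\omega^\perp}\int_\R
\frac{\widehat g(\xi)\,\Psi(\xi,H)\,e^{i\zeta t+i\ip{\eta}{y}}}
{\cf(-\xi)\,(\zeta(\eta)^2-\zeta^2)}\,d\zeta\,d\eta .
\]
When $t$ exceeds the type $r$ of $\widehat g$, we may close the $\zeta$ contour
in the upper half-plane. The only pole there is $\zeta(\eta)$. Therefore
\[
e^{|\rho|t}u(e^H)=\int_{\omega^\perp}b(\eta)\Psi(\xi(\eta),H)
e^{it\zeta(\eta)+i\ip{\eta}{y}}\,d\eta,\quad
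b(\eta)=\frac{-\pi ic_0|W|\,\widehat g(\xi(\eta))}{\zeta(\eta)\,\cf(-\xi(\eta))}.
\]
Here $b$ is real analytic and
$|b(\eta)|\lesssim(1+|\eta|)^{-\ell}e^{r\Im\zeta(\eta)}$. By \eqref{Psi} and
\eqref{phase},
\begin{equation}\label{laplace}
e^{(|\rho|-i\la)t}u(e^H)=\int_{|\eta|<1}b(\eta)
e^{it(\zeta(\eta)-\la)+i\ip{\eta}{y}}\,d\eta+O(e^{-ct}).
\end{equation}
In case (ii) we have $b(\eta)=O(|\eta|^j)$, and the claim follows from
\eqref{phase}.

In case (i), $b\not\equiv0$ by Lemma~\ref{lem:Z}(i). The Fourier transform is
injective on measures, so we can fix $y$ for which the real analytic function
\[
B(s)=\int_{S^{\ell-2}}b(s\theta)e^{is\ip{\theta}{y}}\,d\theta
\]
is not identically zero. Write $B(s)=\beta s^j+O(s^{j+1})$ with $\beta\ne0$. In
\eqref{laplace}, use polar coordinates with $|\eta|=s/\sqrt t$. By \eqref{phase}
and dominated convergence,
\[
t^{(j+\ell-1)/2}e^{(|\rho|-i\la)t}u(e^{t\omega+y})\longrightarrow
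\beta\int_0^\infty s^{j+\ell-2}e^{-is^2/(2\la)}\,ds .
\]
The limit is
$\frac\beta2\Gamma(\frac{j+\ell-1}2)(\frac i{2\la})^{-(j+\ell-1)/2}$, which is
not zero. So $|u(e^{t\omega+y})|\gtrsim t^{-D}e^{-(|\rho|+\tau)t}$ for all large
$t$.

Choose $t=R+O(1)$ with $|t\omega+y|=R+\frac14$. On the ball of radius $\frac14$
about $t\omega+y$, the function $H\mapsto u(e^H)$ is annihilated by
\[
\Delta_\af+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\ip{\alpha}{H}\,\partial_\alpha
+\la^2+|\rho|^2 .
\]
The coefficients and their derivatives are bounded there, uniformly in large
$R$. The Euclidean interior estimate and \eqref{polar} give
$|u(e^{t\omega+y})|\lesssim e^{-2|\rho|t/p}\|u\|_{L^p(\An(R,R+1/2))}$. This
proves (i).
\end{proof}

\subsection{The optimal exponential rate}
We need a Euclidean Rellich theorem that assumes decay along one line only, and
allows exponential growth in the transverse directions.

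\begin{lem}\label{lem:eu}
Let $\mu\in\CC$ and $\delta,C>0$. Suppose that $U\in C^\infty(\af)$ and each of
its derivatives is $O(e^{-\delta|t|+C|y|})$, and that
\[
(\Delta_\af+\mu^2)U(H)=\int_\af S(\xi)e^{i\ip{\xi}{H}}\,d\xi ,
\]
where $S$ is holomorphic near, and rapidly decreasing on, the set
$\{\zeta\omega+\eta:|\Im\zeta|\le\delta,\ \eta\in\omega^\perp\}$.
\begin{enumerate}[(i)]
\item If $S=0$, then $U=0$.
\item $S(\zeta\omega+\eta)=0$ whenever $\zeta^2+|\eta|^2=\mu^2$,
$|\Im\zeta|<\delta$, $\zeta\ne0$ and $0\ne\eta\in\omega^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
The function
$U^\sharp(\zeta,y)=\frac1{2\pi}\int_\R U(t\omega+y)e^{-i\zeta t}dt$ is
holomorphic in the strip $|\Im\zeta|<\delta$. With $z=\zeta^2-\mu^2$, it
satisfies
$(\Delta_y-z)U^\sharp=\int S(\zeta\omega+\eta)e^{i\ip{\eta}{y}}d\eta$. We claim
that
\begin{equation}\label{cauchy}
U^\sharp(\zeta,y)=-\int_{\omega^\perp}
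\frac{S(\zeta\omega+\eta)e^{i\ip{\eta}{y}}}{|\eta|^2+z}\,d\eta
\end{equation}
on the open set $\mathcal O=\{|\Im\zeta|<\delta,\ z\notin(-\infty,0]\}$.

The difference $Y$ of the two sides satisfies $\Delta_yY=zY$. It is
$O(e^{C|y|})$, together with its derivatives. If $p_s$ is the Euclidean heat
kernel on $\omega^\perp$, then $Y*p_s=e^{sz}Y$. On the other hand,
$Y*p_s(y)=O(e^{C's})$ for fixed $y$, where $C'$ depends only on $C$ and $\ell$.
So $Y=0$ when $\Re z>C'$. Any $\zeta_0\in\mathcal O$ is joined to this region by
the path $\zeta=(\zeta_0^2+s)^{1/2}$, $s\ge0$. The path stays in $\mathcal O$,
because $2(\Im\zeta)^2=|\zeta^2|-\Re\zeta^2$ does not increase along it.
Analytic continuation proves \eqref{cauchy}, and (i) follows.

Let $(\zeta_0,\eta_0)$ be as in (ii). Near $\zeta_0\ne0$, the variable $z$ is a
local coordinate, with $z=-|\eta_0|^2$ at $\zeta_0$. In polar coordinates, the
right side of \eqref{cauchy} is a Cauchy integral in $|\eta|^2$. By the Plemelj
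formula, its jump across the negative $z$ axis at $\zeta_0$ is a nonzero
multiple of
\[
\int_{|\eta|=|\eta_0|}S(\zeta_0\omega+\eta)e^{i\ip{\eta}{y}}\,d\eta .
\]
The left side has no jump. So this integral vanishes for every $y$, which gives
(ii).
\end{proof}

\begin{prop}\label{prop:rate}
Let $1\le p\le2$, and let $u\in C^\infty(X)$ be $K$-invariant with
$g=Pu\in\mathcal D^K$. If $M_p(u,R)\lesssim e^{sR}$ for some $s<\sigma$, then
$u$ has compact support.
\end{prop}

\begin{proof}
Fix $\delta$ and $a$ with
\[
\tau<\delta<\gamma_p|\rho|-s<a,\qquad a\ge\gamma_p|\rho| .
\]

\noindent\emph{Step 1: transfer to $\af$.}
Let $\psi\in\mathcal D^K$ be supported in the unit ball. For $H\in\af$ put
\[
\psi_H(x)=c_0\int_\af\widehat\psi(\xi)e^{i\ip{\xi}{H}}\varphi_\xi(x)\nu(\xi)\,d\xi,
\qquad U(H)=\int_Xu\,\psi_H\,dx .
\]
The spherical transform of $\psi_H$ is
$\widehat\psi(\xi)|W|^{-1}\sum_we^{i\ip{w\xi}{H}}$. Hence $\psi_H$ is supported
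in $\{|x|\le|H|+1\}$, and $U$ is smooth and $W$-invariant, with
$U(0)=\int u\psi$. Since $P\psi_H=(\Delta_H+\la^2)\psi_H$, we have
\begin{equation}\label{Ueq}
(\Delta_\af+\la^2)U(H)=c_0\int_\af\widehat\psi(\xi)\widehat g(-\xi)
e^{i\ip{\xi}{H}}\nu(\xi)\,d\xi .
\end{equation}

On the set $\af+i[0,a]\omega$, the factor $\cf(-\xi)^{-1}$ of $\nu$ has no
poles. By \eqref{GK}, the poles of $\cf(\xi)^{-1}$ there lie on finitely many
hyperplanes $\ip{\alpha}{i\xi}+b=0$, with $\alpha\in\Sigma^+$ and $b>0$. So
there is a polynomial
\[
q_+(\xi)=\prod_j(\ip{\alpha_j}{\xi}+b_j),\qquad\alpha_j\in\Sigma^+,\quad b_j>0,
\]
such that $q_+(i\xi)\nu(\xi)$ is holomorphic near that set. By Stirling's
formula it is polynomially bounded on it. Put $q_-(\xi)=q_+(w_0\xi)$. This has
the same form as $q_+$, with negative roots in place of positive ones.

Let $Q$ be any polynomial. Shifting the contour to $\af+ia\omega$ and using
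\eqref{phi}, we get, for $H=t\omega+y$ and $H'\in\af^+$,
\[
|Q(\partial_H)q_+(\partial_H)\psi_H(e^{H'})|\lesssim
e^{-at}e^{a\ip{\omega}{H'}}\varphi_0(e^{H'}).
\]
By \eqref{polar}, \eqref{phi0} and $a\ge\gamma_p|\rho|$, the $L^{p'}$ norm of
the right side on $\An(j,j+1)$ is
$\lesssim e^{-at}(1+j)^De^{(a-\gamma_p|\rho|)j}$. H\"older's inequality now
gives
\[
|Q(\partial)q_+(\partial)U(H)|\lesssim e^{-at}\sum_{0\le j\le|H|+1}
(1+j)^De^{(a+s-\gamma_p|\rho|)j}\lesssim e^{-at+(a-\delta)|H|}.
\]
Since $U\circ w_0=U$ and $w_0\omega=-\omega$, we obtain
\begin{equation}\label{decay}
|Q(\partial)q_\pm(\partial)U(t\omega+y)|\lesssim e^{-\delta|t|+a|y|}
\qquad(\pm t\ge0).
\end{equation}

\noindent\emph{Step 2: removal of $g$.}
Choose $\psi$ with $\widehat\psi(\la\omega)\ne0$. By \eqref{Ueq} and
\eqref{decay}, Lemma~\ref{lem:eu} applies to $q_+(\partial)q_-(\partial)U$, with
$\mu=\la$ and
\[
S(\xi)=c_0\,q_+(i\xi)q_-(i\xi)\nu(\xi)\widehat\psi(\xi)\widehat g(-\xi).
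\]
As $\delta>\tau$, it gives $S(\xi(\eta))=0$ for all small $\eta\ne0$. Hence
$\widehat g(-\xi(\eta))=0$ for these $\eta$, unless $\xi(\eta)$ lies in an
exceptional set. By Lemma~\ref{lem:Z}(i), $\widehat g=0$ on $\Zq=-\Zq$. By
\eqref{cpt}, $\Res g$ has compact support. Replacing $u$ by $u-\Res g$, we may
assume that $g=0$, and we must show that $u=0$.

\smallskip
\noindent\emph{Step 3: the case $g=0$.}
Suppose $u\ne0$. Since $u$ is analytic, we can choose $\psi$ with $U(0)\ne0$.
The space $\mathcal M=\{Q(\partial)U:Q\text{ a polynomial}\}$ is stable under
$W$, and its elements are annihilated by $\Delta_\af+\la^2$. For
$0\ne V\in\mathcal M$, let
\[
\Sigma_V=\{\alpha\in\Sigma:\partial_\alpha V\in\R V\}.
\]
Choose $V$ for which $\Sigma_V$ has the largest cardinality, and let $E$ be the
span of $\Sigma_V$. Then $\Sigma_V=\Sigma\cap E$ is a root system, possibly
empty. We can write $V=e^{\ip{\kappa}{\cdot}}V_0$, where $\kappa\in E$ and $V_0$
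is invariant under translations by $E$.

The Weyl group $W_V$ of $\Sigma_V$ fixes $V_0$. Hence
$e^{\ip{w\kappa}{\cdot}}V_0\in\mathcal M$ for all $w\in W_V$. Choose
$\kappa_\pm\in W_V\kappa$ with $\pm\ip{\kappa_\pm}{\alpha}\ge0$ for all
$\alpha\in\Sigma_V\cap\Sigma^+$. A dominant vector in $E$ is a nonnegative
combination of positive roots, so $\pm\ip{\kappa_\pm}{\omega}\ge0$. Put
\[
V_1=q_+(\kappa_++\partial)\,q_-(\kappa_-+\partial)V_0 .
\]
The product of $e^{\ip{\kappa_\pm}{\cdot}}$ with any derivative of $V_1$ has the
form $Q(\partial)q_\pm(\partial)U$. By \eqref{decay} and the signs of
$\ip{\kappa_\pm}{\omega}$, the function $V_1$ and all its derivatives are
$O(e^{-\delta|t|+(a+|\kappa|)|y|})$. Also
$(\Delta_\af+\la^2+|\kappa|^2)V_1=0$. So $V_1=0$ by Lemma~\ref{lem:eu}(i).

The operator defining $V_1$ is a product of commuting factors
$\partial_\alpha+\ip{\alpha}{\kappa_\pm}+b$, with $\pm\alpha\in\Sigma^+$ and
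$b>0$. If $\alpha\in\Sigma_V$, such a factor acts on $V_0$ as the constant
$\ip{\alpha}{\kappa_\pm}+b>0$. Therefore $V_0$ is annihilated by the product of
the factors with $\alpha\notin\Sigma_V$, and there must be at least one of
these. Apply them one at a time, and stop just before the result becomes zero.
This gives a nonzero $V_2=Q(\partial)V_0$ and a root $\alpha\notin\Sigma_V$ with
$\partial_\alpha V_2\in\R V_2$. Then $V'=e^{\ip{\kappa}{\cdot}}V_2$ is a nonzero
element of $\mathcal M$ with $\Sigma_{V'}\supset\Sigma_V\cup\{\alpha\}$. This
contradicts the choice of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:radial}, we may assume that $f$ is $K$-invariant,
provided that we prove (2) on $\An(R+\frac14,R+\frac34)$ and (3) on
$\An(R+\frac14,2R-\frac14)$. Take $u,g$ as in \eqref{ug}. Since $u$ does not
have compact support, (1) follows from Proposition~\ref{prop:rate}.

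For (2) and (3), put $h=u-\Res g$. If $h=0$, then $\widehat g\not\equiv0$ on
$\Zq$ by \eqref{cpt}. If in addition $\tau>0$, then (2) follows from
Proposition~\ref{prop:out}(i). In each remaining case we choose $v$ so that the
number $I$ in Lemma~\ref{lem:flux} is nonzero.

\smallskip
\noindent\emph{Case I: $h\ne0$.}
Take $\psi\in\mathcal D^K$ with $\int h\psi\ne0$, and $v=\Res\psi$. Then
$I=\int(\Res g-u)\psi=-\int h\psi$.

\smallskip
\noindent\emph{Case II: $h=0$ and $\la\in\R\setminus\{0\}$.}
Take $v=\overline{\Res g}$. Then $I=-2i\Im\int\bar g\,\Res g$. By \eqref{res},
this is a nonzero multiple of $\int_{|\xi|=|\la|}|\widehat g|^2\nu$. The last
integral is positive by Lemma~\ref{lem:Z}(i), since the points $\xi(\eta)$ are
real.

\smallskip
\noindent\emph{Case III: $h=0$ and $\la=0$.}
Take $\xi_0\in\Zq$ with $\widehat g(\xi_0)\ne0$, and $j$ with
$\partial_z^j\widehat g(z\xi_0)|_{z=0}\ne0$. Since $\CC\xi_0\subset\Zq$, the
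function $v=\partial_z^j\varphi_{-z\xi_0}|_{z=0}$ satisfies $Pv=0$, and
$I=\int gv\ne0$.

\smallskip
In all three cases $|v|\lesssim(1+|x|)^De^{-\tau|x|}\varphi_0$, by
Lemma~\ref{lem:res} or \eqref{phi}. Hence
$M_{p'}(v,R)\lesssim R^De^{-(\gamma_p\rho_0+\tau)R}$ by \eqref{phinorm}, and
Lemma~\ref{lem:flux} gives (2). If $\la\in\R\setminus\{0\}$, we are in Case I or
II, so $\|v\|_{L^2(B(o,3R))}\lesssim R^{1/2}$. Lemma~\ref{lem:flux} then gives
$\|u\|_{L^2(\An(R+1/4,\,2R-1/4))}\gtrsim R^{1/2}$, which is (3).

We turn to sharpness. Since $\Zq$ is infinite, we can pick
$\xi_1\in\Zq\setminus W(\la\omega)$. Invariant polynomials separate $W$-orbits,
so there is a $W$-invariant polynomial $\Theta$ with $\Theta(\la\omega)=0$ and
$\Theta(\xi_1)\ne0$. Take $\psi\in\mathcal D^K$ supported in $\{|x|\le R_0/2\}$
with $\widehat\psi(\xi_1)\ne0$. Define $g_j\in\mathcal D^K$ and $f_j$ by
\begin{equation}\label{examples}
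\widehat{g_j}=\Theta^j\widehat\psi,\qquad f_j=\Res g_j\qquad(j\ge0).
\end{equation}
Each $g_j$ is supported in $\{|x|\le R_0/2\}$. So $f_j$ solves \eqref{helm}, and
it is nonzero in $\Omega$ by \eqref{cpt}. Lemma~\ref{lem:res} and
\eqref{phinorm} give $M_p(f_j,R)\lesssim R^De^{\sigma R}$. Hence equality holds
in (1).

Now let $\tau>0$ and $p<2$. For large $H=t\omega+y\in\af^+$, put
$F(H)=e^{2|\rho|t/p-\sigma|H|}|f_j(e^H)|$. By Lemma~\ref{lem:res} and
\eqref{phi0},
\[
F(H)\lesssim|H|^{d+1}e^{-\gamma_p|\rho|(|H|-t)}.
\]
This is $O(e^{-c|H|})$ for $|y|\ge\epsilon_0t$. For $|y|\le\epsilon_0t$,
Proposition~\ref{prop:out}(ii) also gives
$F(H)\lesssim|H|^{-j/2}e^{\tau(|H|-t)}$. Fix $\theta\in(0,1)$ with
$\theta\tau\le(1-\theta)\gamma_p|\rho|$. The geometric mean of the two bounds,
with weights $1-\theta$ and $\theta$, gives
$F(H)\lesssim|H|^{d+1-\theta j/2}$. By \eqref{polar},
\[
M_p(f_j,R)\lesssim R^{\ell+d-\theta j/2}e^{\sigma R}.
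\]
Taking $j$ large proves \eqref{small}.
\end{proof}

\begin{rem}\label{rem:liminf}
We show that the upper limit in Theorem~\ref{thm:main}(1) is needed. Let
$X=\mathbb H^3\times\mathbb H^3$, $\la=0$ and $p<2$, so that
$\sigma=\sqrt2\gamma_p$. Let $E$ be a nonconstant even entire function with real
coefficients. Then $\Im E(r_1+ir_2)$ is harmonic and odd in each variable. So
\[
f=\frac{\Im E(r_1+ir_2)}{\sinh r_1\sinh r_2}
\]
is a nonzero solution on $X$, where $r_1,r_2$ are the radii in the two factors.
For a small $\epsilon>0$,
\[
\beta:=\max_{0\le\theta\le\pi/2}
\big(\gamma_p(\cos\theta+\sin\theta)+\epsilon\cos4\theta\big)<\sqrt2\gamma_p .
\]
Choose $R_j\uparrow\infty$ and polynomials $T_j$ inductively. First take $R_j$
so large that $\epsilon(R_{j-1}+1)^4R_j^{-3}\le2^{-j}$, and that
$|T_1\cdots T_{j-1}|\le e^{R_j/j}$ on the disc $|z|\le R_j+1$. Then let $T_j$ be
a Taylor polynomial of $e^{\epsilon z^4/R_j^3}$ with
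$|T_je^{-\epsilon z^4/R_j^3}-1|\le2^{-j}$ on that disc. The product
$E=z^2\prod_jT_j$ converges locally uniformly. It satisfies
$|E(re^{i\theta})|\le e^{\epsilon R_j\cos4\theta+o(R_j)}$ for $R_j<r<R_j+1$.
Hence $M_p(f,R_j)\le e^{\beta R_j+o(R_j)}$, with $\beta<\sigma$.
\end{rem}

\subsection{Damek--Ricci spaces}\label{sec:DRproof}

\begin{proof}[Proof of Theorem~\ref{thm:DR}]
The argument, including Lemma~\ref{lem:flux}, works for annuli of any fixed
width. We may therefore rescale the metric and assume that $X$ is as in
Section~\ref{sec:DRprelim}. Put $s=|\rho|-i\la$, so that $\Re s=|\rho|+\tau$.

\smallskip
\noindent\emph{Step 1: a fundamental solution.}
In the variable $e^{-r}$, the radial equation $P\Phi=0$ has a regular singular
point at $0$, with exponents $|\rho|\mp i\la$. The exponent $s$ has maximal real
part. So for every $\la$ there is a Frobenius solution
$\Phi(r)=e^{-sr}(1+O(e^{-r}))$ on $r>0$. By the properties of $\varphi_\la$ in
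Section~\ref{sec:DRprelim}, $\Phi$ is not a multiple of $\varphi_\la$. It
therefore has the Newtonian singularity at $r=0$, and a nonzero multiple
$\mathcal G$ of $\Phi$ satisfies $P\mathcal G(|x|)=\delta_o$. This function
realizes the first alternative.

For $\psi\in C_c^\infty(X)$, put
$\Res\psi(x)=\int_X\mathcal G(d(x,x'))\psi(x')\,dx'$. The kernel is symmetric,
$P\Res\psi=\psi$, and
\begin{equation}\label{DRres}
|\Res\psi(x)|\lesssim e^{-(|\rho|+\tau)|x|}.
\end{equation}
Take $u,g$ as in \eqref{ug}, and let $h=u-\Res g$. If $h\ne0$, choose $\psi$
with $\int h\psi\ne0$, and apply Lemma~\ref{lem:flux} with $v=\Res\psi$. We have
$I=-\int h\psi$ and $M_{p'}(v,R)\lesssim e^{-(\gamma_p|\rho|+\tau)R}$, so the
second alternative holds.

From now on let $u=\Res g$. By \eqref{DRres}, $M_p(u,R)\lesssim e^{\sigma R}$.
It remains to prove the reverse inequality.

\smallskip
\noindent\emph{Step 2: the boundary value.}
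Let $\vartheta(n)=(1+|V|^2/4)^2+|Z|^2$. Integrating first in $Z$, we find
\[
\int_N\vartheta^{-2|\rho|}\,dn=c\int_{\mathfrak v}(1+|V|^2/4)^{-m-m'}\,dV<\infty .
\]
By \eqref{DRdist}, $e^{|(n,a)|}\ge\vartheta(n)/(4a)$. Fix a small $a_0>0$. By
\eqref{DRres} and \eqref{interior}, $u$ and each of its left-invariant
derivatives is
\begin{equation}\label{dom}
O\big((a/\vartheta(n))^{|\rho|+\tau}\big)\qquad(a<a_0).
\end{equation}
Again by \eqref{DRdist}, $ae^{d((n,a),x')}$ has a positive limit as $a\to0$,
locally uniformly in $(n,x')$. Hence $a^{-s}u(n,a)$ converges locally uniformly
to a continuous function $F(n)$. By \eqref{dom}, it also converges in $L^2(N)$.

Suppose $F\ne0$. Then $|u(n,a)|\gtrsim a^{|\rho|+\tau}$ for small $a$ and all
$n$ in some bounded open set. For these $n$ we have
$|(n,a)|=\log(\vartheta(n)/a)+o(1)$. So $(n,a)\in\An(R,R+1)$ for $\log a$ in an
interval of length at least $\frac12$, on which $a\asymp e^{-R}$. Integrating
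against $a^{-2|\rho|-1}dn\,da$ gives $M_p(u,R)\gtrsim e^{\sigma R}$, as
required.

\smallskip
\noindent\emph{Step 3: $F$ cannot vanish identically.}
Suppose $F=0$. For $t>t_0:=-\log a_0$, put
$Y(t)=e^{|\rho|t}u(\cdot,e^{-t})$. By \eqref{dom}, $Y$ is a smooth
$L^2(N)$-valued function with values in the domains of $\mathcal L$ and
$\Delta_Z$. By \eqref{DRlap} and Step 2,
\[
Y''+\la^2Y=-(e^{-t}\mathcal L+e^{-2t}\Delta_Z)Y,\qquad\|Y(t)\|_2=o(e^{-\tau t}).
\]
Let $\Pi$ be the joint spectral projection of $(\mathcal L,\Delta_Z)$ for a
bounded set, and let $y=\Pi Y$. Then $y''+\la^2y=B(t)y$, with bounded operators
$B(t)$ of norm $O(e^{-t})$. We claim that
\[
y(t)=\int_t^\infty\frac{\sin\la(t'-t)}{\la}\,B(t')y(t')\,dt',
\]
where the kernel is $t'-t$ if $\la=0$. Indeed, the kernel is at most
$(t'-t)e^{\tau(t'-t)}$ in modulus, so the integral is $O(e^{-(\tau+1)t})$. The
difference of the two sides is annihilated by $\partial_t^2+\la^2$ and is
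$o(e^{-\tau t})$. Hence it is zero.

It follows that
\[
\sup_{t\ge T}e^{\tau t}\|y(t)\|_2\le Ce^{-T}\sup_{t\ge T}e^{\tau t}\|y(t)\|_2 .
\]
So $y=0$ for large $t$, and then on $(t_0,\infty)$ by uniqueness for linear
differential equations. Letting $\Pi$ increase to the identity, we get $u=0$ on
$\{a<a_0\}$. This forces $f=0$, a contradiction.
\end{proof}

\subsection{The uniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
(1) If $\sigma\ge0$, then $p\le2$, and Theorem~\ref{thm:DR} gives
$M_p(f,R)\gtrsim1$ for every nonzero solution. So $f\notin L^p(\Omega)$. If
$\sigma<0$, then $\mathcal G(|x|)\in L^p(\Omega)$.

(2) Let $p<2$. If $\sigma>0$, then $M_p(f,R)\to\infty$ for every nonzero
solution, by Theorem~\ref{thm:main}(2). If $\sigma\le0$, then \eqref{small} with
$D=2$ provides an $L^p$ solution.

For $p=2$ and $\la\in\R\setminus\{0\}$, use Theorem~\ref{thm:main}(3). For all
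other $\la$, the function $f_0$ in \eqref{examples} lies in $L^2(X)$ by the
Plancherel formula. When $\la=0$, this uses that $|\xi|^{-4}\nu(\xi)$ is locally
bounded, which follows from \eqref{nu} and $d\ge2$. For $p>2$, we have
$f_0\in L^p(X)$ by Lemma~\ref{lem:res}, \eqref{polar} and \eqref{phi0}.

(3) If $0\ne f\in L^{p,\infty}(\Omega)$, then
\[
M_1(f,R)\lesssim|\An(R,R+1)|^{1/p'}\lesssim R^De^{2|\rho|R/p'}.
\]
Theorem~\ref{thm:main}(1) or Theorem~\ref{thm:DR}, applied with exponent $1$,
gives $|\rho|-\tau\le2|\rho|/p'$. This is the inequality $\tau\ge\gamma_p|\rho|$.
Conversely, assume this inequality. In higher rank, (2) provides a solution. In
the other setting, $|\mathcal G(|x|)|\lesssim e^{-2|\rho||x|/p}$ on $\Omega$, and
the right side belongs to $L^{p,\infty}(\Omega)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The difference between the two parts of the theory has a simple source. For
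$p<2$, the $L^p$ mass of an outgoing solution concentrates near the direction
$\rho$. In higher rank, its amplitude in that direction can vanish to any finite
order without vanishing identically. In rank one the chamber has no other
direction. We leave the following questions open.

\begin{enumerate}[(1)]
\item Let $\ell\ge2$, $p<2$ and $\tau<\gamma_p(|\rho|-\rho_0)/2$. What is the
infimum of $\liminf R^{-1}\log M_p(f,R)$ over nonzero solutions? By
Theorem~\ref{thm:main} it lies in $[\gamma_p\rho_0+\tau,\sigma]$, and by
Remark~\ref{rem:liminf} it can be smaller than $\sigma$.
\item For $\ell\ge2$ and $p>2$, Theorem~\ref{thm:uniq} settles existence, but we
have not determined the fastest possible decay. This seems to require
asymptotics along the walls of the chamber.
\item The proof of Theorem~\ref{thm:DR} uses the group $N$ in Steps 2 and 3. Is
there a proof that applies to all harmonic manifolds of purely exponential
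volume growth?
\end{enumerate}

\end{document}
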